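\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\Pran}{\mathrm{Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GG}{\mathcal{G}}

\title{Shear Dispersion and the One-Third Law in Two-Dimensional Large Prandtl Number Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove upper bounds on the Nusselt number for two-dimensional Rayleigh--B\'enard convection between no-slip plates. At infinite Prandtl number every solution satisfies $\Nu\le C\Ra^{1/3}(\ln\ln\ln\Ra)^{1/6}$ for large $\Ra$, which improves the double logarithm of Otto and Seis. At every Prandtl number, every steady solution satisfies $\Nu\le C(1+\Ra^{1/3}+(\Ra/\Pran)^{1/2})$. Steady states therefore obey the upper bound predicted by Malkus and Howard, with no correction, as soon as $\Pran\ge\Ra^{1/3}$.

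The logarithms in earlier bounds count the horizontal scales which contribute to the vertical velocity near a plate. We show that few of these scales can carry heat at the same place, because a scale which carries heat also produces a shear that disperses the finer ones. A bound without logarithms at infinite Prandtl number has been published by Chanillo and Malchiodi. We do not use it, and we give a counterexample to the estimate on which its proof rests.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The basic quantitative question about a fluid layer heated from below is how much heat it carries. Malkus \cite{Malkus} and Howard \cite{Howard66} argued that under strong heating the flux is set by marginally stable boundary layers, and so does not depend on the depth of the layer. In terms of the Nusselt and Rayleigh numbers this is the law $\Nu\sim\Ra^{1/3}$. The argument is most convincing for very viscous fluids, such as the earth's mantle, where inertia is negligible.

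F\"oldes, Glatt-Holtz and Richards \cite{FGR} justified the neglect of inertia at the level of statistics. They showed that, in the presence of a random heat source, the invariant states of the Boussinesq equations converge in the infinite Prandtl number limit, and that in two dimensions the Nusselt number converges with them. Their results hold at a fixed Rayleigh number and do not address the size of the flux. Here we study this size. We omit the random source, whose role is to single out one invariant state, and bound all invariant states at once.

We consider the velocity $\bu=(u,w)$, pressure $p$ and temperature $T$ solving
\begin{align}
 \frac1\Pran(\partial_t\bu+\bu\cdot\nabla\bu)-\Delta\bu+\nabla p&=\Ra\,T\hat{\mathbf k},\qquad\nabla\cdot\bu=0,\label{eq:u}\\
 \partial_tT+\bu\cdot\nabla T&=\Delta T\label{eq:T}
\end{align}
for $(x,z)\in\RR\times(0,1)$, where $\hat{\mathbf k}=(0,1)$, with the boundary conditions
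\begin{equation}\label{eq:bc}
 \bu_{|z=0}=\bu_{|z=1}=0,\qquad T_{|z=0}=1,\quad T_{|z=1}=0,\qquad \bu,p,T\text{ are $\Gamma$-periodic in }x.
\end{equation}
The period $\Gamma>0$ is arbitrary and $\Pran\in(0,\infty]$. For $\Pran=\infty$ the first term in \eqref{eq:u} is absent. The Nusselt number of a solution is
\begin{equation}\label{eq:Nu}
 \Nu=\limsup_{t\to\infty}\frac1{t\Gamma}\int_0^t\!\int_0^1\!\int_0^\Gamma(wT-\partial_zT)\,dx\,dz\,dt'.
\end{equation}

The bound $\Nu\lesssim\Ra^{1/2}$ holds at all Prandtl numbers \cite{Howard63,DC96}. For $\Pran=\infty$, Constantin and Doering \cite{CD99} used the maximum principle to obtain $\Ra^{1/3}(\ln\Ra)^{2/3}$. The correction was lowered to $(\ln\Ra)^{1/3}$ by Doering, Otto and Reznikoff \cite{DOR}, and to $(\ln\ln\Ra)^{1/3}$ by Otto and Seis \cite{OS}. The background field method cannot remove it \cite{NO}. At finite Prandtl number, following work of Wang \cite{Wang08a}, Choffrut, Nobili and Otto \cite{CNO} proved
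\begin{equation}\label{eq:CNO}
 \Nu\lesssim(\Ra\ln\Ra)^{1/3}+\Big(\frac{\Ra\ln\Ra}{\Pran}\Big)^{1/2}.
\end{equation}
Much less is known about lower bounds; see \cite{FP} for a recent one in a randomly forced model.

Chanillo and Malchiodi \cite{CM} state the bound $\Nu\lesssim\Ra^{1/3}$ for $\Pran=\infty$. Their argument deduces a uniform bound on the convective flux near a plate from the Stokes equation and the boundedness of the temperature alone. In Appendix~\ref{app:CM} we show, by a short explicit example, that the estimate used for this purpose is false in that generality. The example does not disprove their theorem, but because of it we regard \cite{OS} as the best established bound.

\subsection*{Overview of the Main Results}

Throughout we write $\ell(r)=\ln\ln\ln(r+10^7)$, so that $\ell\ge1$ on $[0,\infty)$.

\begin{Thm}\label{thm:all}
There is an absolute constant $C$ such that, for $\Pran=\infty$ and any $\Ra,\Gamma>0$, every solution of \eqref{eq:u}--\eqref{eq:bc} with square integrable initial temperature satisfies
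\[
 \Nu\le C\big(1+\Ra^{1/3}\,\ell(\Ra)^{1/6}\big).
\]
\end{Thm}

\begin{Thm}\label{thm:steady}
There is an absolute constant $C$ such that, for any $\Pran\in(0,\infty]$ and $\Ra,\Gamma>0$, every steady solution of \eqref{eq:u}--\eqref{eq:bc} satisfies
\[
 \Nu\le C\Big(1+\Ra^{1/3}+\Big(\frac{\Ra}{\Pran}\Big)^{1/2}\Big).
\]
In particular $\Nu\le 3C\,\Ra^{1/3}$ whenever $\Pran\ge\Ra^{1/3}\ge1$.
\end{Thm}

Theorem~\ref{thm:steady} removes both logarithms from \eqref{eq:CNO} for steady planar flows, with no assumption on their shape or stability. These flows are of particular interest: the steady rolls computed by Wen, Goluskin and Doering \cite{WGD} carry more heat than turbulent flows at comparable parameters. For finite $\Pran$, Theorem~\ref{thm:steady} is outside the scope of \cite{CM}.

We fall short of the full upper bound of Malkus and Howard in two respects. A triple logarithm remains for time dependent flows, and both proofs are restricted to two dimensions.

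\subsection*{Methods of Analysis}

Near the lower plate the flow is essentially determined by the wall shear $\tau(x,t)$:
\[
 u\approx\tau z,\qquad w\approx-\tfrac12\,\partial_x\tau\,z^2 .
\]
Since $0\le T\le1$, each dyadic horizontal scale contributes $O(\Ra)$ to $\partial_x\tau$. A single scale would give $\Nu\lesssim\Ra^{1/3}$. There are about $\ln\Ra$ scales, and the weighted energy estimate of \cite{DOR,OS} discards all but $\ln\ln\Ra$ of them. The earlier proofs then bound the flux by the size of $w$. We instead bound the correlation of $w$ with $T$, using the temperature equation inside the boundary layer.

The mechanism is the following. The horizontal velocity $\tau z$ tilts any temperature pattern whose wavelength $L$ is small compared with the displacement $\int\tau\,dt$. A strongly tilted pattern has a small vertical average, as in the velocity averaging lemmas of kinetic theory \cite{GLPS}, so it carries little heat. On the other hand, if $L$ is large compared with this displacement, then the scale $L$ contributes little to the time average of $\partial_x\tau$. The transport is therefore confined to a band of scales around the local displacement. This band varies in space and time, and $\tau$ may oscillate arbitrarily fast. Nevertheless we show that, out of $N$ available scales, only $O(\ln N)$ matter at each point. Taking $N\sim\ln\ln\Ra$ gives Theorem~\ref{thm:all}.

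For steady flows we test the temperature equation with functions which are constant on streamlines. The use of the stream function as a coordinate in a thermal layer is classical \cite{Lighthill}, and related test functions appear in the theory of effective diffusivity \cite{FaP}. Our test function has to be changed whenever the wall shear changes by a fixed factor. The new point is that the total cost of these changes is controlled by second differences of $\tau$, which carry no logarithm. As in \cite{CNO}, inertia is treated as a force and estimated by Hardy's inequality.

\subsection*{Manuscript Organization}

Section~\ref{sec:setting} fixes the setting and restates the theorems in boundary layer units. Section~\ref{sec:reduction} reduces them to three propositions. The proposition on time dependent flows is proved in Section~\ref{sec:shear}, and the one on steady flows in Section~\ref{sec:steady}. The third collects estimates for the Stokes problem and is proved in Appendix~\ref{app:stokes}. Appendix~\ref{app:CM} contains the example concerning \cite{CM}.

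\section{Mathematical Preliminaries and Main Results}\label{sec:setting}

We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$. Constants may depend on cut-off functions which are fixed once and for all. Dependence on the number $F$ introduced below is shown by a subscript.

\subsection{Stationary States and the Nusselt Number}

We use the following standard facts; see e.g.\ \cite{FMT,CD99,Wang08b}. Steady solutions of \eqref{eq:u}--\eqref{eq:bc} are smooth and satisfy $0\le T\le1$. For $\Pran=\infty$ the equations define a continuous semiflow for $T$ in $L^2$. It has a compact global attractor, on which $0\le T\le1$ and all derivatives of $T$ and $\bu$ are bounded. Apply the Krylov--Bogolyubov procedure along a sequence of times which realizes the upper limit in \eqref{eq:Nu}. This gives an invariant probability measure, supported on the attractor, whose mean heat flux is $\Nu$.

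Accordingly, a \emph{stationary state} will mean either a steady solution, at any Prandtl number, or the stationary random solution associated with an invariant measure, at $\Pran=\infty$. We denote by $\av{\cdot}$ the horizontal average followed by the expectation. Averaging \eqref{eq:T}, and testing \eqref{eq:T} and \eqref{eq:u} with $T$ and $\bu$, gives the usual identities
\begin{equation}\label{eq:balances}
 \av{wT-\partial_zT}=\Nu\ \text{ for all }z,\qquad
 \int_0^1\av{|\nabla T|^2}dz=\Nu,\qquad
 \int_0^1\av{|\nabla\bu|^2}dz=\Ra(\Nu-1).
\end{equation}

\subsection{Boundary Layer Units}

Let $F\ge1$ be an absolute constant, to be chosen in Section~\ref{sec:reduction}. Given a stationary state, set
\begin{equation}\label{eq:parameters}
 H=\frac{\Nu}{F},\qquad\eps=\frac{F^3\Ra}{\Nu^3},\qquad\iota=\frac{F^3\Ra}{\Pran\,\Nu^2}.
\end{equation}
We multiply lengths by $H$, times by $H^2$ and velocities by $H^{-1}$, and keep the same notation. The layer is now $0<z<H$. Equation \eqref{eq:T} is unchanged, and \eqref{eq:u} holds with $\eps$ in place of $\Ra$. The identities \eqref{eq:balances} become
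\begin{equation}\label{eq:scaled}
 \av{wT-\partial_zT}=F,\qquad\int_0^H\av{|\nabla T|^2}dz=F,\qquad\frac1\Pran\int_0^H\av{|\nabla\bu|^2}dz\le\iota .
\end{equation}
We use these units from now on. The stream function $\psi$ is defined by $\bu=\nabla^\perp\psi=(\partial_z\psi,-\partial_x\psi)$ and $\psi_{|z=0}=0$.

\subsection{The Zygmund Class}

For $\alpha>0$ let $Z(\alpha)$ be the set of smooth functions $g$ on $\RR$ such that
\[
 |g(x+h)-2g(x)+g(x-h)|\le\alpha\min(|h|,h^2)\qquad\text{for all }x,h .
\]
Such functions satisfy $|g''|\le\alpha$, but $g'$ need not be bounded in terms of $\alpha$. We use the following classical substitute.

\begin{Lem}\label{lem:chord}
On any interval $I$, a function $g\in Z(\alpha)$ differs from its chord by at most $\alpha|I|/2$.
\end{Lem}

\begin{proof}
Let $e$ be the difference. Let $x$ maximize $|e|$ on $I$, and let $h$ be the distance from $x$ to the nearest endpoint. One of the values $e(x\pm h)$ vanishes, so $2|e(x)|\le|e(x)|+\alpha h$.
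\end{proof}

\subsection{Statement of the Main Results}

\begin{Thm}\label{thm:precise}
There are absolute constants $F\ge1$ and $c>0$ such that every stationary state with $H\ge8$ has the following properties.
\begin{itemize}
\item[(i)] If $\Pran=\infty$, then $\eps\,\ell(H)^{1/2}\ge c$.
\item[(ii)] If the state is steady, then $\eps+\iota\ge c$.
\end{itemize}
\end{Thm}

This contains the results of the introduction. If $H<8$, then $\Nu<8F$. Otherwise (ii) and \eqref{eq:parameters} give Theorem~\ref{thm:steady}, while (i) gives $\Nu^3\lesssim\Ra\,\ell(\Nu)^{1/2}$. The latter implies $\Nu^2\lesssim\Ra$, hence $\ell(\Nu)\lesssim\ell(\Ra)$, and Theorem~\ref{thm:all} follows.

\section{Reduction to the Wall Layer}\label{sec:reduction}

The momentum equation enters only through the following description of the flow near the lower plate.

\begin{Prop}\label{prop:stokes}
For a stationary state with $H\ge8$ one can write, for $0\le z\le4$,
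\begin{equation}\label{eq:expansion}
 \psi=(\tau+b)\frac{z^2}2+\gamma\frac{z^3}6+R,
\end{equation}
where $\tau,b,\gamma$ do not depend on $z$ and the following hold with an absolute constant $C_0$.
\begin{itemize}
\item[(a)] $\tau(\cdot,t)\in Z(C_0\eps)$ and $|\partial_x\gamma|\le C_0\eps$.
\item[(b)] If the state is steady, then $\av{|\partial_xb|+|\partial_x\gamma|}+\int_0^4\av{|\nabla R|}dz\le C_0(\eps+\iota)$.
\item[(c)] If $\Pran=\infty$, then $b=0$ and $|\nabla R|\le C_0\eps$. If moreover $\eps\le1$, then
\[
 \av{\tau^2}\le C_F\ln H,\qquad\av{|\partial_x\tau|^2+\gamma^2}\le C_F(\ln\ln H)^2 .
\]
\end{itemize}
\end{Prop}

The next two propositions concern the temperature equation alone. In both, all fields are periodic in $x$ and smooth with bounded derivatives, $\nabla\cdot\bu=0$, and $T$ is a solution of \eqref{eq:T} with $0\le T\le1$.

\begin{Prop}\label{prop:shear}
Fix $\chi\in C_c^\infty(1,2)$. Let $N\ge3$ be an integer and let $1/N\le\alpha\le1$. Suppose that $T,\bu,\tau$ are jointly stationary in time and that $\bu=(\tau z,0)+\bv$ for $1<z<2$, where
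\begin{equation}\label{eq:hyp}
 \tau(\cdot,t)\in Z(\alpha),\qquad\av{\tau^2}\le2^N,\qquad\int_1^2\av{|\nabla T|^2+|\bv|^2}dz\le N^2 .
\end{equation}
Then $\rho=\int\chi T\,dz$ satisfies
\[
 |\av{\rho\,\partial_x\tau}|\lesssim\alpha\sqrt{\ln N}.
\]
\end{Prop}

\begin{Prop}\label{prop:steady}
Suppose that $T$ and $\bu=\nabla^\perp\psi$ are steady, that $\bu_{|z=0}=0$, and that \eqref{eq:expansion} holds with
\[
 \tau\in Z(1),\qquad\av{|\partial_xb|+|\partial_x\gamma|}+\int_0^4\av{|\nabla R|}dz\le1 .
\]
Then
\[
 -\av{\partial_zT}_{|z=0}\lesssim1+\int_0^4\av{|\nabla T|}dz .
\]
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
We may take $C_0\ge1$.

(i) We may assume $C_0\eps\le1$. By Proposition~\ref{prop:stokes} and \eqref{eq:scaled}, the hypotheses \eqref{eq:hyp} hold with
\[
 N=\lceil C_F'\ln\ln H\rceil,\qquad\alpha=\max(C_0\eps,1/N),
\]
provided that $C_F'$ is large enough. Fix $\chi_0\in C_c^\infty(1,2)$ with integral one and put $\chi=z^2\chi_0/2$. We integrate the first identity in \eqref{eq:scaled} against $\chi_0$. Since $w=-\frac12z^2\partial_x\tau+O(1)$, Proposition~\ref{prop:shear} gives
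\[
 F=\int\chi_0\av{wT}dz+\int\chi_0'\av{T}dz\lesssim1+\alpha\sqrt{\ln N}.
\]
As $\sqrt{\ln N}\le N$, this yields $F\le C_1(1+\eps\sqrt{\ln N})$ with $C_1$ independent of $F$. If $F\ge2C_1$ we obtain $\eps\sqrt{\ln N}\ge1$. Since $\ln N\le C_F\,\ell(H)$, this proves (i).

(ii) Suppose that $C_0(\eps+\iota)\le1$. Then Proposition~\ref{prop:steady} applies, and with \eqref{eq:scaled} it gives $F\le C_2(1+\sqrt F)$, with $C_2$ independent of $F$. We fix $F\ge2C_1$ so large that this inequality fails. Then $\eps+\iota>1/C_0$.
\end{proof}

\section{Shear Dispersion in Time Dependent Flows}\label{sec:shear}

In this section we prove Proposition~\ref{prop:shear}. We set
\[
 L_0=2^N,\qquad s=N^{-4}.
\]
Sums over $L$ run over the $N$ scales $1,2,4,\dots,L_0/2$.

\subsection{Decomposition into Scales}

For a function $\eta$ on $\RR$ write $\eta_L(x)=L^{-1}\eta(x/L)$. Fix an even $\eta\in C_c^\infty(-\frac12,\frac12)$ with integral one. The function $\eta-\eta_2$ is even and has integral zero, so it equals $\zeta''$ for some $\zeta\in C_c^\infty(-1,1)$. Let $\kappa=(\eta+\eta_2)''$ and define
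\[
 A_Lg(x)=\frac1L\int_{-1}^1\kappa(h)g(x+Lh)\,dh,\qquad a_L=A_L\tau,\qquad
 m_L(x,t)=\frac1L\int_\RR\zeta'\Big(\frac{y-x}L\Big)\rho(y,t)\,dy .
\]
Since $\kappa$ is even with integral zero, $|A_Lg|\lesssim\alpha$ for every $g\in Z(\alpha)$. Together with $|\rho|\lesssim1$ and Plancherel's theorem this gives
\begin{equation}\label{eq:trivial}
 |a_L|\lesssim\alpha,\qquad|m_L|\lesssim1,\qquad\sum_L\av{m_L^2}\lesssim1 .
\end{equation}

Put $\beta_L=\eta_L*\eta_L*\partial_x\tau$. Then
\[
 \beta_L-\beta_{2L}=(\eta_L-\eta_{2L})*(\eta_L+\eta_{2L})*\partial_x\tau=(\zeta')_L*a_L .
\]
At the two ends of the range of scales we have
\[
 |\partial_x\tau-\beta_1|\lesssim\alpha,\qquad|\beta_{L_0}(x)|\lesssim\frac1{L_0}\fint_{x-L_0}^{x+L_0}|\tau|\,dy .
\]
By \eqref{eq:hyp}, $\av{|\beta_{L_0}|}\lesssim2^{-N/2}\lesssim\alpha$. Summing over the scales we obtain
\begin{equation}\label{eq:decomposition}
 \av{\rho\,\partial_x\tau}=\sum_L\av{a_Lm_L}+O(\alpha).
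\end{equation}
The same decomposition shows that
\[
 \Lambda(x,t):=\sup_{|y-x|\le2L_0}|\partial_x\tau(y,t)|\lesssim N+\frac1{L_0}\fint_{x-3L_0}^{x+3L_0}|\tau(y,t)|\,dy ,
\]
and hence
\begin{equation}\label{eq:Lambda}
 \av{\Lambda^2}\lesssim N^2 .
\end{equation}

We also need a local bound for $A_L$.

\begin{Lem}\label{lem:local}
If $g\in Z(\alpha)$, then
\[
 |A_Lg(x)|^2\lesssim\fint_{x-L}^{x+L}\min\Big(\alpha,\frac{|g(y)|}L\Big)^2dy .
\]
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:chord}, $g$ is within $\alpha L$ of its chord on $I=[x-L,x+L]$. Suppose that the chord reaches the absolute value $4\alpha L$. Then its absolute value is at least $2\alpha L$ on a quarter of $I$, and there $|g|\ge\alpha L$. In this case the claim follows from $|A_Lg|\lesssim\alpha$. Otherwise $|g|\le5\alpha L$ on $I$, and the claim follows from $|A_Lg(x)|\lesssim L^{-1}\fint_I|g|$.
\end{proof}

\subsection{Sheared Test Functions}

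We follow the solution over the time interval $[0,s]$. Consider the random periodic set
\[
 \GG=\Big\{x:\int_0^s\Big(\Lambda(x,t)+\frac{|\tau(x,t)|}{L_0}\Big)dt\le\frac14\Big\}.
\]
By \eqref{eq:hyp}, \eqref{eq:Lambda} and Markov's inequality,
\begin{equation}\label{eq:bad}
 \av{\one_{\GG^c}}\lesssim sN .
\end{equation}
Let $X(x,t)=\int_0^t\tau(x,r)\,dr$. Fix a scale $L$. For $x\in\GG$ and $t_0,t\in[0,s]$ put
\[
 Y=X(x,t)-X(x,t_0),\qquad q=\frac{|Y|}L,\qquad
 \phi(y,z,t)=\frac{\chi(z)}L\,\zeta'\Big(\frac{y-x-zY}L\Big).
\]
Thus $\phi$ is the test function defining $m_L(x,t_0)$, transported by the shear flow $(\tau(x,t)z,0)$, and $q$ measures its tilt. Define
\begin{align*}
 M(t)&=\int_1^2\!\int_\RR\phi\,T\,dy\,dz,\\
 W&=1+\Lambda(x,t)+\int_1^2\!\int_{-1}^1\big(|\nabla T|+|\bv|\big)(x+zY+Lh,z,t)\,dh\,dz .
\end{align*}
Note that $M(t_0)=m_L(x,t_0)$, and that $q$ and $W$ depend on $(x,t_0,t)$.

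\begin{Lem}\label{lem:test}
For $x\in\GG$ and $t_0,t\in[0,s]$,
\begin{equation}\label{eq:three}
 |M(t)-m_L(x,t)|\lesssim q,\qquad q\,|M(t)|\lesssim W,\qquad|M'(t)|\lesssim(1+q)W .
\end{equation}
Moreover, for fixed $t_0,t\in[0,s]$,
\begin{equation}\label{eq:W}
 \av{\one_\GG W^2}\lesssim N^2 .
\end{equation}
\end{Lem}

\begin{proof}
The first bound holds because $\zeta'$ is Lipschitz with compact support and $|T|\le1$. An integration by parts in $z$ gives
\[
 \frac YL\,M(t)=\int_1^2\!\int_\RR\frac1L\,\zeta\Big(\frac{y-x-zY}L\Big)\partial_z(\chi T)\,dy\,dz ,
\]
and the second bound follows.

For the third we use \eqref{eq:T} and $\partial_t\phi+\tau(x,t)z\,\partial_y\phi=0$ to find
\[
 M'(t)=\int_1^2\!\int_\RR\Big[T\big(\tau(y,t)-\tau(x,t)\big)z\,\partial_y\phi+(T\bv-\nabla T)\cdot\nabla\phi\Big]dy\,dz .
\]
Here $|\partial_y\phi|\lesssim L^{-2}$ and, as $L\ge1$, $|\nabla\phi|\lesssim(1+q)/L$. Since $x\in\GG$ we have $|Y|\le L_0/4$. Hence $|y-x|\le L+2|Y|\le L_0$ on the support of $\phi$, and there
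\[
 |\tau(y,t)-\tau(x,t)|\le(1+2q)L\,\Lambda(x,t).
\]
This proves the third bound.

To prove \eqref{eq:W}, fix $z\in(1,2)$ and let $\Phi(x)=x+zY(x)$. We claim that
\[
 |\Phi(x)-\Phi(x')|\ge\tfrac12|x-x'|\qquad\text{for }x,x'\in\GG .
\]
If $|x-x'|\le2L_0$, then $|Y(x)-Y(x')|\le|x-x'|\int_0^s\Lambda(x,r)\,dr\le|x-x'|/4$. If $|x-x'|>2L_0$, then $|Y(x)-Y(x')|\le L_0/2\le|x-x'|/4$. The claim follows in both cases. Since $\Phi$ commutes with translation by the period, the horizontal average of $\one_\GG\,(g\circ\Phi)$ is at most twice that of $g$, for every periodic $g\ge0$. Now \eqref{eq:W} follows from the Cauchy--Schwarz inequality, \eqref{eq:hyp} and \eqref{eq:Lambda}.
\end{proof}

We classify the scales by comparing them with the spread of the displacement,
\[
 D(x)=\Big(\fint_0^s|X(x,t)-\overline X(x)|^2dt\Big)^{1/2},\qquad\overline X(x)=\fint_0^sX(x,t)\,dt .
\]
We call $L$ \emph{dispersed} at $x$ if $L\le sD(x)$, \emph{frozen} if $L\ge D(x)/s$, and \emph{critical} otherwise. Let $\mathcal D_L,\mathcal F_L,\mathcal C_L$ be the corresponding sets of points $x\in\GG$. For each $L$ they form a partition of $\GG$.

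\begin{Lem}\label{lem:dichotomy}
For every scale $L$ and every $t_0\in[0,s]$,
\begin{equation}\label{eq:dispersed}
 \av{\one_{\mathcal D_L}|m_L(\cdot,t_0)|}\lesssim N\sqrt s .
\end{equation}
Moreover,
\begin{equation}\label{eq:frozen}
 \av{\one_{\mathcal F_L}\fint_0^s\!\fint_0^s|m_L(\cdot,t)-m_L(\cdot,t_0)|\,dt\,dt_0}\lesssim Ns .
\end{equation}
\end{Lem}

\begin{proof}
Let $x\in\mathcal D_L$. Then $\int_0^sq^2dt\ge sD^2/L^2\ge1/s\ge2$. So there is an interval $J\subset[0,s]$, with $t_0$ as one endpoint, such that $\int_Jq^2dt=1$. By \eqref{eq:three}, for $t\in J$,
\[
 |m_L(x,t_0)|\le|M(t)|+C\int_J(1+q)W\,dt' .
\]
We multiply by $q^2$, integrate over $t\in J$ and use $q|M|\lesssim W$. This gives
\[
 |m_L(x,t_0)|\lesssim\int_J(1+q)W\,dt\lesssim\Big(\int_0^sW^2dt\Big)^{1/2},
\]
and \eqref{eq:dispersed} follows from \eqref{eq:W}.

Now let $x\in\mathcal F_L$. Then $\fint_0^s\fint_0^sq^2\,dt\,dt_0=2D^2/L^2\le2s^2$. By \eqref{eq:three},
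\[
 |m_L(x,t)-m_L(x,t_0)|\lesssim q+\int_0^s(1+q)W\,dt' .
\]
The average of the right side over $t$ and $t_0$ is at most $Cs\big(\fint_0^s\fint_0^sW^2\,dt\,dt_0\big)^{1/2}$, because $W\ge1$. So \eqref{eq:frozen} also follows from \eqref{eq:W}.
\end{proof}

\subsection{Summation over the Scales}

\begin{proof}[Proof of Proposition~\ref{prop:shear}]
Fix a nonnegative $\theta\in C_c^\infty(0,1)$ with integral one, and let $\theta_s(t)=s^{-1}\theta(t/s)$. By stationarity,
\[
 \av{a_Lm_L}=\av{I_L},\qquad\text{where}\quad I_L(x)=\int_0^s\theta_s\,a_Lm_L\,dt .
\]
We split this average over $\GG^c$, $\mathcal D_L$, $\mathcal C_L$ and $\mathcal F_L$.

\emph{Bad points and dispersed scales.} There are $N$ scales. By \eqref{eq:trivial}, \eqref{eq:bad} and \eqref{eq:dispersed},
\[
 \sum_L\av{(\one_{\GG^c}+\one_{\mathcal D_L})|I_L|}\lesssim\alpha N(Ns+N\sqrt s)\lesssim\alpha .
\]

\emph{Critical scales.} At each point at most $1+2\log_2(1/s)\lesssim\ln N$ scales are critical. By the Cauchy--Schwarz inequality and \eqref{eq:trivial},
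\[
 \sum_L\av{\one_{\mathcal C_L}|I_L|}\lesssim\alpha\sqrt{\ln N}\,\Big(\sum_L\av{m_L^2}\Big)^{1/2}\lesssim\alpha\sqrt{\ln N}.
\]

\emph{Frozen scales.} Let $\bar\tau=\int\theta_s\tau\,dt$ and $\bar m_L=\fint_0^sm_L\,dt$. Then $\bar\tau\in Z(\alpha)$ and $\sum_L\av{\bar m_L^2}\lesssim1$. By \eqref{eq:frozen},
\begin{equation}\label{eq:replace}
 \sum_L\av{\one_{\mathcal F_L}|I_L-\bar m_LA_L\bar\tau|}\lesssim\alpha N^2s\lesssim\alpha .
\end{equation}
Let $x\in\mathcal F_L$. An integration by parts in time gives
\[
 |\bar\tau(x)|=\Big|\int_0^s\theta_s'\,(X-\overline X)\,dt\Big|\lesssim\frac{D(x)}s\le L .
\]
Since $x\in\GG$, we also have $|\partial_x\bar\tau|\lesssim1/s$ on $[x-L,x+L]$. Hence $|\bar\tau|\le CL/s$ on this interval. Lemma~\ref{lem:local} and Fubini's theorem yield
\[
 \sum_L\av{\one_{\mathcal F_L}|A_L\bar\tau|^2}\lesssim\av{\sum_L\min\Big(\alpha,\frac{|\bar\tau|}L\Big)^2\one_{\{|\bar\tau|\le CL/s\}}} .
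\]
At any point, the terms with $|\bar\tau|/L\le\alpha$ form a geometric series with sum $O(\alpha^2)$. The other terms have $\alpha<|\bar\tau|/L\le C/s$. There are $O(\ln N)$ of them, because $\alpha\ge1/N$. So the right side is $O(\alpha^2\ln N)$. By \eqref{eq:replace} and the Cauchy--Schwarz inequality,
\[
 \sum_L\av{\one_{\mathcal F_L}|I_L|}\lesssim\alpha\sqrt{\ln N}.
\]

Inserting these three bounds in \eqref{eq:decomposition} completes the proof.
\end{proof}

\section{Streamline Barriers in Steady Flows}\label{sec:steady}

In this section we prove Proposition~\ref{prop:steady}. Write
\[
 \sigma=\tau+b,\qquad f=(\sigma,\gamma):\RR\to\RR^2,\qquad K=2400 .
\]
Let $\Gamma_0$ be a multiple of the horizontal period with $\Gamma_0\ge1+\sup|f|$. We work on the circle of length $\Gamma_0$, and $\av{\cdot}$ denotes the average over this circle. By hypothesis $\int_0^{\Gamma_0}(|b'|+|\gamma'|)\,dx\le\Gamma_0$.

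\subsection{Relative Variation of the Wall Shear}

The total variation of $f$ is not controlled by our hypotheses. The next lemma shows that the part of it which changes $f$ by a fixed proportion is.

\begin{Lem}\label{lem:variation}
Let $0\le y_0<\dots<y_n\le\Gamma_0$ and $r_j=|f(y_j)|$. If $|f(y_{j+1})-f(y_j)|\ge r_j/K$ for all $j<n$, then $\sum_{j=0}^nr_j\lesssim\Gamma_0$.
\end{Lem}

\begin{proof}
Let $S=\sum_jr_j$. To a subset of $\{y_0,\dots,y_n\}$ which contains both endpoints we assign the number
\[
 Q=\sum\Big(|\sigma(y')-\sigma(y)|-\frac{|f(y)|+|f(y')|}{4K}\Big),
\]
where the sum runs over consecutive points $y<y'$ of the subset. Choose a subset for which $Q$ is maximal. Comparison with the full set gives
\begin{equation}\label{eq:Qlower}
 Q\ge\frac{S-r_n}K-\int_0^{\Gamma_0}|\gamma'|\,dx-\frac S{2K}\ge\frac S{2K}-2\Gamma_0 .
\end{equation}

Let $y'<y<y''$ be consecutive points of the chosen subset. Deleting $y$ does not increase $Q$, so
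\[
 \frac{|f(y)|}{2K}\le|\sigma(y)-\sigma(y')|+|\sigma(y'')-\sigma(y)|-|\sigma(y'')-\sigma(y')| .
\]
The right side is twice the distance from $\sigma(y)$ to the interval with endpoints $\sigma(y')$ and $\sigma(y'')$. It is therefore at most twice the deviation of $\sigma$ from its chord on $[y',y'']$. Applying Lemma~\ref{lem:chord} to $\tau$ we obtain
\[
 \frac{|f(y)|}{2K}\le(y''-y')+2\int_{y'}^{y''}|b'|\,dx .
\]
Hence the sum of $|f|$ over the interior points of the subset is $O(\Gamma_0)$. The two endpoints contribute at most $2\Gamma_0$. Since $Q$ is at most twice the sum of $|f|$ over the subset, $Q\lesssim\Gamma_0$. With \eqref{eq:Qlower} this proves the lemma.
\end{proof}

\subsection{Construction of the Test Function}

\begin{proof}[Proof of Proposition~\ref{prop:steady}]
Divide $[0,\Gamma_0]$ into equal cells of length between $1$ and $2$. Let $\tilde f=(\tilde\sigma,\tilde\gamma)$ be the piecewise linear function which agrees with $f$ at the grid points, and put
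\[
 P=\tilde\sigma\,\frac{z^2}2+\tilde\gamma\,\frac{z^3}6 .
\]
On each cell $I$ we have $\int_I(|f-\tilde f|+|f'-\tilde f'|)\lesssim1+\int_I(|b'|+|\gamma'|)$, because $|\tau''|\le1$. Hence
\begin{equation}\label{eq:P}
 \int_0^4\av{|\bu-\nabla^\perp P|}dz\lesssim1 .
\end{equation}

Let $\phi$ be a Lipschitz function of period $\Gamma_0$ with $\phi_{|z=0}=1$ and $\phi_{|z=4}=0$. Testing \eqref{eq:T} with $\phi$ gives
\[
 -\av{\partial_zT}_{|z=0}=\int_0^4\av{(\nabla T-T\bu)\cdot\nabla\phi}dz .
\]
In view of \eqref{eq:P}, it suffices to find such a $\phi$ with
\begin{equation}\label{eq:goal}
 |\nabla\phi|\lesssim1,\qquad\int_0^4\av{|\nabla^\perp P\cdot\nabla\phi|}dz\lesssim1 .
\end{equation}

Set $y_0=0$ and $r_j=|f(y_j)|$. Given $y_j<\Gamma_0$, let $y_{j+1}$ be the first grid point $y\in(y_j,\Gamma_0]$ with $|f(y)-f(y_j)|>r_j/K$. If there is none, let $y_{j+1}=\Gamma_0$. The process ends with $y_J=\Gamma_0$. Lemma~\ref{lem:variation} applies to $y_0,\dots,y_{J-1}$, and $r_J\le\Gamma_0$. Thus
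\begin{equation}\label{eq:sumr}
 \sum_{j=0}^Jr_j\lesssim\Gamma_0 .
\end{equation}
Let $y_{j+1}^-$ be the grid point preceding $y_{j+1}$, and let $I_j=[y_j,y_{j+1}^-]$, which may be a single point. On $I_j$ we have $|\tilde f-f(y_j)|\le r_j/K$, and in its interior $|\tilde f'|\le2r_j/K$.

We first define $\phi$ above $I_j$. If $r_j=0$, then $P=0$ there and we take $\phi=1-z/4$. Suppose that $r_j>0$. We claim that, for $a=1$ or $a=3$,
\[
 |\partial_zP(y_j,z)|=z\,\big|\sigma(y_j)+\tfrac12\gamma(y_j)z\big|\ge\frac{r_j}{40}\qquad\text{on }[a,a+1].
\]
Indeed, if $|\gamma(y_j)|\ge r_j/10$, then the zero of the affine factor is at distance at least $1/2$ from one of the two intervals. Otherwise $|\sigma(y_j)|\ge\frac9{10}r_j$ and either interval will do.

It follows that $P(y_j,a)$ and $P(y_j,a+1)$ differ by at least $r_j/40$. Choose $h_j:\RR\to[0,1]$, with Lipschitz constant at most $120/r_j$, which equals $1$ within $r_j/120$ of $P(y_j,a)$ and equals $0$ within $r_j/120$ of $P(y_j,a+1)$. For $x\in I_j$ put
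\[
 \phi(x,z)=\begin{cases}1,&z\le a,\\ h_j(P(x,z)),&a<z<a+1,\\ 0,&z\ge a+1.\end{cases}
\]
This function is continuous, since $|P(x,z)-P(y_j,z)|\le20r_j/K=r_j/120$ for $x\in I_j$ and $z\le4$. As $|\nabla P|\lesssim r_j$, it satisfies $|\nabla\phi|\lesssim1$. Moreover $\nabla^\perp P\cdot\nabla\phi=0$ almost everywhere above $I_j$.

Finally set $\phi(\Gamma_0,\cdot)=\phi(0,\cdot)$, and define $\phi$ above each remaining cell $[y_{j+1}^-,y_{j+1}]$ by linear interpolation in $x$. There $|\nabla\phi|\lesssim1$ and $|\nabla P|\lesssim r_j+r_{j+1}$. Consequently
\[
 \int_0^4\!\int_0^{\Gamma_0}|\nabla^\perp P\cdot\nabla\phi|\,dx\,dz\lesssim\sum_{j=0}^Jr_j ,
\]
and \eqref{eq:goal} follows from \eqref{eq:sumr}.
\end{proof}

\appendix

\section{Appendix: Estimates for the Stokes Problem}\label{app:stokes}

Here we prove Proposition~\ref{prop:stokes}. The arguments are close to those of \cite{DOR,OS,CNO}.

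Consider $-\Delta\bu+\nabla p=\bff=(f_1,f_2)$ with $\nabla\cdot\bu=0$, no-slip conditions at $z=0,H$, and periodic pressure. In this appendix a bar denotes the horizontal mean. The stream function satisfies
\[
 \partial_z^3\bar\psi=-\bar f_1,\qquad\Delta^2\psi=\partial_xf_2-\partial_zf_1,
\]
and $\psi-\bar\psi$ vanishes on both plates together with its gradient. Let $G_k(z,z')$ be the Green function of $(\partial_z^2-k^2)^2$ on $(0,H)$ with these boundary conditions.

Fix an even $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. The scales are now $L=H,H/2,H/4,\dots$. Put $\varphi_H(k)=\varphi(Hk)$, and $\varphi_L(k)=\varphi(Lk)-\varphi(2Lk)$ for $L<H$. Let $K_L(x,z,z')$ be the convolution kernel on $\RR$ of the Fourier multiplier $\varphi_L(k)G_k(z,z')$. Then
\begin{equation}\label{eq:blocks}
 \psi=\bar\psi+\sum_L\psi_L,\qquad
 \psi_L=\int_0^H\big[\partial_xK_L*(f_2-\bar f_2)+\partial_{z'}K_L*(f_1-\bar f_1)\big]dz' ,
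\end{equation}
and $\psi_L=\partial_z\psi_L=0$ at $z=0$.

\begin{Lem}\label{lem:kernel}
There is $c>0$ such that, for $z\ne z'$ and $0\le i,j,l\le6$,
\[
 \int_\RR|\partial_x^i\partial_z^j\partial_{z'}^lK_L|\,dx\lesssim L^{3-i-j-l}e^{-c|z-z'|/L}.
\]
\end{Lem}

\begin{proof}
By scaling we may take $L=1$, the height being $h\ge1$. On the support of the cut-off we have either $\frac12\le|k|\le2$, or $|k|\le2$ and $h=1$. In both cases the form
\[
 \int_0^h\big(|g''|^2+2k^2|g'|^2+k^4|g|^2\big)dz
\]
is uniformly coercive on $H_0^2(0,h)$. It remains coercive when $k$ is given a small complex increment and the operator is conjugated by $e^{\pm cz}$ with $c$ small. Since point evaluations are bounded on $H_0^2$, we get $|G_k(z,z')|\lesssim e^{-c|z-z'|}$ for such $k$.

Let $E_k$ solve the homogeneous equation with $E_k(0)=E_k'(0)=E_k''(0)=0$ and $E_k'''(0)=1$. The function $G_k-\one_{z>z'}E_k(z-z')$ solves the homogeneous equation in each variable. So does $G_k$ itself on any square which misses the diagonal. These solutions form a space of dimension $16$. On a unit square their derivatives are therefore controlled by their supremum, uniformly for bounded $k$. Hence the derivatives of $G_k$ in $z$ and $z'$ obey the same exponential bound off the diagonal.

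Since $G_k$ is holomorphic in $k$, Cauchy's estimate extends this bound to two derivatives in $k$. This controls the kernel in $L^1(\RR)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stokes}]
By linearity we treat the buoyancy and the inertia separately.

\emph{Step 1: buoyancy.} Let $\bff=(0,\eps T)$, so that $\bar\psi=0$. The function $G_k$ is $C^2$ across the diagonal. Hence Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:block}
 |\partial_x^i\partial_z^j\psi_L|\lesssim\eps L^{3-i-j}
\end{equation}
for $j\le3$ and $i\le5$. The equation for $\psi_L$ extends this to $j=4$ and $i\le1$. Define
\[
 \tau=\sum_{L\ge1}\partial_z^2\psi_L\big|_{z=0},\qquad\gamma=\sum_{L\ge1}\partial_z^3\psi_L\big|_{z=0}.
\]
By \eqref{eq:block}, the second difference of $\tau$ with step $h$ is at most
\[
 C\eps\sum_{L\ge1}\min(L,h^2/L)\lesssim\eps\min(|h|,h^2).
\]
Similarly $|\partial_x\gamma|\lesssim\eps\sum_{L\ge1}L^{-1}\lesssim\eps$. This is (a). The remainder $R$ consists of the terms $\psi_L$ with $L<1$ and the fourth order Taylor remainders of the others. So for $z\le4$,
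\[
 |\nabla R|\lesssim\eps\sum_{L<1}L^2+\eps\sum_{L\ge1}L^{-1}\lesssim\eps .
\]

\emph{Step 2: inertia.} For a steady state let $\bff=-\Pran^{-1}\bu\cdot\nabla\bu$. By Hardy's inequality and \eqref{eq:scaled},
\[
 \int_0^H\av{|\bff|}\frac{dz}z\le\frac2\Pran\int_0^H\av{|\nabla\bu|^2}dz\le2\iota .
\]
For the fine scales, Lemma~\ref{lem:kernel} gives
\[
 \sum_{L<1}\int_0^4\av{|\nabla\psi_L|}dz\lesssim\sum_{L<1}L^2\int_0^He^{-c(z'-4)_+}\av{|\bff|}dz'\lesssim\iota .
\]
Next let $\Psi=\bar\psi+\sum_{L\ge1}\psi_L$, and differentiate \eqref{eq:blocks} three times. The only term coming from the diagonal arises in $\partial_z^3\psi_L$, from the jump of $\partial_z^2\partial_{z'}G_k$. It equals the multiplier $\varphi_L$ applied to $-(f_1-\bar f_1)$. The sum of these multipliers over $L\ge1$ is a dilate of $\varphi$, and so is bounded on $L^1$. Since $\sum_{L\ge1}L^{-1}e^{-cz'/L}\lesssim1/z'$, we obtain
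\[
 \int_0^4\av{|\nabla^3\Psi|}dz\lesssim\int_0^4\av{|\bff|}dz+\int_0^H\av{|\bff|}\frac{dz'}{z'}\lesssim\iota .
\]
Put $b=\int_0^1\partial_z^2\Psi\,dz$. Since $\Psi=\partial_z\Psi=0$ at $z=0$, integration in $z$ gives
\[
 \av{|\partial_xb|}+\int_0^4\av{|\nabla(\Psi-bz^2/2)|}dz\lesssim\int_0^4\av{|\nabla^3\Psi|}dz\lesssim\iota .
\]
Together with Step 1 this proves (b).

\emph{Step 3: the weighted energy estimate.} Let $\Pran=\infty$ and $\eps\le1$. Following \cite{DOR,OS}, we test $\Delta^2\psi=\eps\,\partial_xT$ with $\xi=\psi/z$. This function vanishes at $z=0$, vanishes with its gradient at $z=H$, and satisfies $\Delta\psi=z\Delta\xi+2\partial_z\xi$. Integration by parts gives
\[
 \int_0^Hz\av{|\nabla^2\xi|^2}dz+\av{|\partial_z\xi|^2}_{|z=0}=\eps\int_0^H\av{wT}\frac{dz}z .
\]
For $z\le1$, \eqref{eq:block} and the boundary conditions give $|w|\lesssim z\ln H$. For $z\ge1$ we use $\av{wT}=F+\partial_z\av T$ and integrate the last term by parts, which gives $\int_1^H\av{wT}z^{-1}dz\le F\ln H+1$. Since $2\partial_z\xi=\partial_z^2\psi$ at $z=0$, we conclude that
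\begin{equation}\label{eq:energy}
 \int_0^Hz\av{|\partial_z^2\xi|^2}dz+\av{|\partial_z^2\psi|^2}_{|z=0}\le C_F\ln H .
\end{equation}
By Plancherel's theorem, $\av{\tau^2}\le C_F\ln H$.

Let $L_*$ be the scale in $[\ln H,2\ln H)$. By \eqref{eq:block}, the scales $1\le L<L_*$ contribute $O(\ln\ln H)$ to $\partial_x\tau$ and $\gamma$, pointwise. Denote by a superscript $>$ the contribution of the scales $L\ge L_*$, which is given by the multiplier $\varphi(L_*k)$. By \eqref{eq:energy},
\[
 \av{|\partial_x\tau^>|^2}\le C_FL_*^{-2}\ln H\le C_F .
\]
Furthermore $|\partial_z^4\psi^>|\lesssim1/L_*$ by \eqref{eq:block}. So for $z\le L_*$,
\[
 \partial_z^2\xi^>(x,z)=\int_0^1r^2\,(\partial_z^3\psi^>)(x,rz)\,dr=\frac{\gamma^>}3+O(1).
\]
We square this identity and integrate it against $z\,dz$ over $(0,L_*)$. By \eqref{eq:energy} the result is
\[
 \av{|\gamma^>|^2}\le C_F(1+L_*^{-2}\ln H)\le C_F .
\]
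This completes the proof of (c).
\end{proof}

\section{Appendix: On an Estimate of Chanillo and Malchiodi}\label{app:CM}

We refer to the arXiv version of \cite{CM}, in which the layer is three-dimensional, with height and horizontal periods $H$. The bound on the flux near the lower plate is reduced there to Proposition 3.2. That proposition asserts that, for $0\le z\le1$,
\begin{equation}\label{eq:CM}
 z^2\left|\av{\theta(\cdot,z)\int_{4z}^{H/2}y\,(\Delta_hP_y)*\theta(\cdot,y)\,dy}\right|\le C,
\end{equation}
with $C$ independent of $H$. Here $\theta$ is the temperature fluctuation, $P_y$ is the Poisson kernel of the half space, $\Delta_h$ is the horizontal Laplacian, and $\av{\cdot}$ is the horizontal average. The inequality is derived from the boundedness of $\theta$, through a variant of the Coifman--Meyer inequality in which one of the two functions depends on the scale. The temperature equation is not used further.

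However, \eqref{eq:CM} fails for bounded periodic functions with zero horizontal mean. Let $J\ge2$, $H=2^{J+2}$ and $k_j=2\pi2^{-j}$, and put
\[
 S(x)=\sum_{j=2}^J\sin(k_jx),\qquad
 \theta(x,y)=\begin{cases}\operatorname{sgn}S(x),&0<y\le4,\\ \sin(k_jx),&2^j<y\le2^{j+1},\quad2\le j\le J,\\ 0,&y>H/2,\end{cases}
\]
with no dependence on the second horizontal variable. We have $(\Delta_hP_y)*\sin(kx)=-k^2e^{-ky}\sin(kx)$. So at $z=1$ the inner integral in \eqref{eq:CM} equals $-c_0S$, where $c_0=\int_{2\pi}^{4\pi}re^{-r}dr$. The left side of \eqref{eq:CM} is then $c_0\av{|S|}$.

Now $\av{S^2}=(J-1)/2$, and $\av{S^4}\lesssim J^2$ because the series is lacunary \cite[Chapter V]{Zygmund}. By H\"older's inequality,
\[
 \av{|S|}\ge\frac{\av{S^2}^{3/2}}{\av{S^4}^{1/2}}\gtrsim\sqrt J\gtrsim\sqrt{\ln H},
\]
which is unbounded. This $\theta$ is not claimed to solve \eqref{eq:T}, so the example leaves open whether $\Nu\lesssim\Ra^{1/3}$ holds for all solutions.

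\end{document}
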